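\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\newtheorem{exs}[defi]{Examples}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rg}[1]{R\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\charac}{char}

\title[Defining arithmetic in infinite extensions]{Defining arithmetic in infinite extensions of function fields}
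\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an algebraic extension of a global function field is undecidable as soon as its local degrees are suitably bounded at one prime number. No assumption on the constant field is needed.
We also prove undecidability for all extensions of odd, possibly infinite, degree of finitely generated transcendental fields of characteristic not $2$, and for a wider class of extensions in Kronecker dimension $2$.
In particular, $\Z$ is definable in the field of numbers constructible by ruler and compass from the lengths $1$ and $\pi$.
\end{abstract}
\maketitle

\section{Introduction}

A field $L$ is \emph{decidable} if there is an algorithm which determines whether a given first-order sentence in the language of rings holds in $L$.
The usual way to show that there is no such algorithm is to define in $L$ a ring such as $\Z$ or $\F_p[t]$.
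This is possible in every infinite finitely generated field \cite{JRob49,Rum80,Poo07}.
Algebraically closed fields, on the other hand, are decidable.
One would like to know how large an algebraic extension of a finitely generated field may be before arithmetic is lost.

For example, Tarski asked whether the field of numbers constructible by ruler and compass is decidable.
Videla defined its ring of integers \cite{Vid99}, and Shlapentokh did the same for extensions of $\Q$ satisfying a boundedness condition on local degrees \cite{Shl18}.
Mazur, Rubin and Shlapentokh then answered Tarski's question negatively \cite{MRS23}.
They define $\Z$ in the ring of integers of any extension of $\Q$ which is \emph{$\ell$-small} for some prime $\ell$.
Here we call an algebraic extension $\ell$-small if the degrees of its finite subextensions are not divisible by arbitrarily high powers of $\ell$.
See \cite{Spr26,MRS26} for recent results on rings of integers of abelian extensions of $\Q$.

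This article deals with the corresponding problem for fields which are not algebraic over their prime field.
Over a global function field a local hypothesis suffices.
We call an extension \emph{locally $\ell$-small} if every place of every finite subextension has at least one prolongation at which the local extension is $\ell$-small.

\begin{thm*}[Theorem \ref{T:global}]
Let $L$ be an algebraic extension of $\F_p(T)$ which is locally $\ell$-small for some prime $\ell$.
Then $\F_p[t]$ is definable in $L$, uniformly in the transcendental element $t\in L$, and $L$ is undecidable.
\end{thm*}

The closest earlier result is due to Shlapentokh and Springer \cite{SS24}.
They consider \emph{$\ell$-bounded} extensions, for which a bound is required at all prolongations, and define rings of integral functions in them.
They obtain definability of polynomial rings, and undecidability, for $\ell$-bounded Galois extensions \emph{with infinite constant field}.
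See also \cite{MSU24} for radical towers.
Our theorem settles the case of a finite constant field, and needs no Galois hypothesis.
It applies to every $\ell$-small extension, and hence to the union of any tower of global function fields whose steps have bounded degree.

The \emph{Kronecker dimension} $\dim K$ of a finitely generated field $K$ is its transcendence degree over the prime field, increased by $1$ in characteristic zero.
In higher dimension we prove:

\begin{thm*}[Theorem \ref{T:higher}]
Let $K$ be a finitely generated field which is not algebraic over its prime field, and let $L/K$ be $\ell$-small for a prime $\ell\neq\charac K$.
Assume that $\ell=2$ or $\dim K\leq 2$.
Then algebraic dependence is definable in $L$, and $L$ is undecidable.
If $\charac L=0$, then $\Z$ is definable in $L$ without parameters.
\end{thm*}

For finitely generated fields, algebraic dependence was defined by Pop and Poonen \cite{Pop02,Poo07}.
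Poonen first defines the constants, using curves which acquire no non-constant points.
An infinite extension need not admit suitable curves of this kind, and so the theorem cannot simply be reduced to \cite{MRS23}.
As a consequence of it, we answer Tarski's question for constructions which start from a transcendental length.

\begin{thm*}[Corollary \ref{C:Tarski}]
Let $\tau$ be a transcendental real number.
The field of numbers constructible by ruler and compass from $0$, $1$ and $\tau$ defines $\Z$, and is undecidable.
\end{thm*}

We do not settle the case where $\ell$ is odd and $\dim K\geq3$.
Remark \ref{R:limit} identifies the one ingredient that is missing there.

Let us outline the proof.
A cohomology class of top degree is controlled by a local-global principle.
By asking whether it vanishes over the root fields of a family of polynomials, we obtain definable subrings of $L$.
This follows the use of cyclic algebras in \cite{Rum80,Shl18,SS24} and of Pfister forms and stabiliser rings in \cite{DP23}.
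We only analyse these rings for well-chosen parameters.
In the manner of \cite{JRob49}, we then intersect \emph{all} members of the family which happen to be rings containing a given element $t$.
The result contains the ring generated by $t$, and is integral over the polynomial ring in $t$ over the prime field.

Doing this for both $t$ and $t^{-1}$ lets us bound degrees.
A congruence modulo an element of large degree then forces an equality, a principle familiar from \cite{DL78}.
We obtain a definable family containing all finite sets of polynomials, whatever the constant field may be.
From finite sets one passes to arithmetic by a variant of the method of \cite{JRob62}.

Sections \ref{S:prelim} and \ref{S:lgp} collect the algebra we need: first on degrees, valuations and symbols, then on local-global principles in infinite extensions.
Section \ref{S:technique} develops the definability technique in general terms, and Section \ref{S:appl} applies it.

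\section{Degrees, valuations, symbols}\label{S:prelim}

Throughout, $\ell$ is a prime number, and $P$ denotes the prime field of the fields under consideration.
For a tuple $t$ of field elements, $\Z[t]$ is the subring it generates, in any characteristic.
For a Krull valuation $w$ on a field $F$ we write $\Oo_w$ for the valuation ring, $\m_w$ for its maximal ideal, $wF$ for the value group, $Fw$ for the residue field and $F_w$ for the henselisation.
We often keep the name $w$ for restrictions of $w$.
An algebraic extension has \emph{degree prime to $\ell$} if all its finite subextensions do.

\begin{lem}\label{L:degrees}
Let $L/K$ be an algebraic extension.
\begin{enumerate}[$(1)$]
\item If $L/K$ is $\ell$-small, then so is $L'/K$ for every finite extension $L'/L$.
Moreover, every finite subset of $L$ lies in a finite subextension $K'/K$ such that $L/K'$ has degree prime to $\ell$.
\item If $L/K$ has degree prime to $\ell$, then every valuation $v$ on $K$ has a prolongation $w$ to $L$ such that $L_w/K_v$ has degree prime to $\ell$.
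\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $L'=L(S)$ with $S$ finite.
Each finite subextension of $L'/K$ lies in $E(S)$ for some finite subextension $E$ of $L/K$, and $[E(S):E]\leq[K(S):K]$.
This gives the first claim.
For the second, choose $K'$ containing the given set such that the power of $\ell$ dividing $[K':K]$ is maximal.

(2) Let $E/K$ be a finite subextension.
Since $K_v/K$ is separable, we have $E\otimes_KK_v=\prod_{w\mid v}E_w$.
Hence the finite set of prolongations $w$ of $v$ to $E$ with $\ell\nmid[E_w:K_v]$ is non-empty.
These sets form an inverse system as $E$ varies, and any element of its limit is as required.
\end{proof}

\begin{defi}
An algebraic extension $L$ of a global function field $K$ is \emph{locally $\ell$-small} if, for every finite subextension $K'/K$ and every place $v$ of $K'$, there is a prolongation $w$ of $v$ to $L$ such that $L_w/K'_v$ is $\ell$-small.
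\end{defi}

By Lemma \ref{L:degrees}, every $\ell$-small extension of $K$ is locally $\ell$-small.

For a field $F$ containing a primitive $\ell$-th root of unity (so that $\charac F\neq\ell$), we write $H^m(F)=H^m(F,\Z/\ell)$, and use the root of unity to suppress Tate twists.
For $a_1,\dots,a_m\in F^\times$, the \emph{symbol} $(a_1,\dots,a_m)\in H^m(F)$ is the cup product of their Kummer classes.
Restriction to an extension of degree prime to $\ell$ is injective on $H^m(F)$.

\begin{lem}\label{L:firstorder}
Assume that $m\leq3$ or $\ell=2$.
There is a formula which expresses $(a_1,\dots,a_m)=0$ in every field containing a primitive $\ell$-th root of unity.
\end{lem}
\begin{proof}
For $m=1$ the condition says that $a_1$ is an $\ell$-th power.
For $m=2$ it says that the symbol algebra $A$ of degree $\ell$ with slots $a_1,a_2$ is split.
For $m=3$ it says that $a_3$ is a reduced norm of $A$ \cite[\S12]{MS82}.
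For $\ell=2$ it says that the Pfister form $\bigotimes_i\langle1,-a_i\rangle$ is isotropic, by the Milnor Conjecture and the Arason--Pfister Hauptsatz \cite[Fact 16.2, Theorem 23.7]{EKM08}.
\end{proof}

A discrete valuation $v$ on $F$ of residue characteristic not $\ell$ gives a residue map $\partial_v\colon H^{m+1}(F)\to H^m(Fv)$.
For a uniformiser $\pi$ and units $u_i$, it sends $(\pi,u_1,\dots,u_m)$ to $(\overline{u_1},\dots,\overline{u_m})$.

\begin{lem}\label{L:hensel}
Let $F$ contain a primitive $\ell$-th root of unity, and let $w$ be a valuation on $F$ with $\charac Fw\neq\ell$.
\begin{enumerate}[$(1)$]
\item Every element of $1+\m_w$ is an $\ell$-th power in $F_w$.
\item If $Fw$ is algebraic over a finite field, $w(c)=0$ and $w(b)\in\ell\cdot wF$, then $(c,b)$ vanishes over $F_w$.
\item Let $w$ be the composite of a discrete valuation $v$ on $F$ and a valuation $\overline w$ on $Fv$.
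If $\alpha\in H^{m+1}(F)$ and $\partial_v\alpha$ is non-zero over $(Fv)_{\overline w}$, then $\alpha$ is non-zero over $F_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Hensel's Lemma.
In (2) we may assume that $w(b)=0$.
The extension $F_w(c^{1/\ell})/F_w$ is unramified, and its residual norm map is surjective.
Principal units of $F_w$ are $\ell$-th powers, so $b$ is a norm.
For (3), note that $F_w$ carries a prolongation of $v$ with the same value group and with residue field $(Fv)_{\overline w}$.
The residue of $\alpha$ at this prolongation is non-zero.
\end{proof}

In characteristic zero we shall need to stay away from the places above $\ell$ and $\infty$.
We call a symbol $(c,a_1,\dots,a_n)$ \emph{admissible} if either the characteristic is positive, or $c$ is a positive integer with $c\equiv1\pmod{\ell^3}$.
In the latter case $c$ is an $\ell$-th power in $\mathbb R$ and in $\Q_\ell$.

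\begin{lem}\label{L:flag}
Let $K$ be a finitely generated field containing a primitive $\ell$-th root of unity, and let $n=\dim K$.
Let $t_1,\dots,t_r,x\in K$, with $x$ not integral over $P[t_1,\dots,t_r]$.
Then there are a valuation $w$ on $K$ and an admissible symbol $\alpha=(c,a_1,\dots,a_n)$ over $K$ such that:
\begin{enumerate}[$(1)$]
\item $Kw$ is finite of characteristic not $\ell$, and $\alpha$ is non-zero over $K_w$;
\item $w(c)=0$ and $w(t_i)\geq0$ for all $i$;
\item the values $w(x^N)$, $N\in\N$, are not bounded below in $wK$.
\end{enumerate}
\end{lem}
\begin{proof}
By assumption, $x^{-1}$ is not a unit of $P[t_1,\dots,t_r,x^{-1}]$.
Adjoin to this ring a transcendence basis of $K$ over its fraction field, and let $B$ be the integral closure of the result in $K$.
Then $B$ is a normal finitely generated $P$-algebra in which $x^{-1}$ is still not a unit.
A prime of height one containing $x^{-1}$ gives a discrete valuation $v$ on $K$, trivial on $P$, with $v(t_i)\geq0>v(x)$ and $\dim Kv=n-1$.

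Choose a regular finitely generated ring $A$ with fraction field $Kv$ which contains $1/\ell$ and the residues of the $t_i$.
Every maximal ideal of $A$ has height $n-1$ and a finite residue field.
Fix one, with residue field $\kappa$.
In characteristic zero we arrange that $\kappa$ is a prime field.
This is possible because $A$ maps to a ring of $S$-integers of a number field, and such a ring has primes of degree one.

A regular system of parameters $s_2,\dots,s_n$ at this maximal ideal defines a chain of $n-1$ discrete valuations, each on the residue field of the previous one, ending with the residue field $\kappa$.
Let $w$ be the composite of $v$ with this chain.
Let $a_1$ be a uniformiser of $v$, and let $a_2,\dots,a_n\in\Oo_v$ lift $s_2,\dots,s_n$.
As $\kappa$ contains the $\ell$-th roots of unity, there is $c\in\Oo_w^\times$ whose residue is not an $\ell$-th power.
In characteristic zero, the Chinese Remainder Theorem lets us take for $c$ a positive integer congruent to $1$ modulo $\ell^3$.
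The iterated residue of $\alpha$ is $\pm(\overline c)\neq0$, so (1) follows from Lemma \ref{L:hensel}(3).
Part (2) holds by construction, and (3) holds because $v$ is discrete and $v(x)<0$.
\end{proof}

\section{Local-global principles}\label{S:lgp}

We now carry two known local-global principles over to infinite extensions.
In the first, $\ell$ may equal the characteristic.

\begin{prop}\label{P:Brauer}
Let $v_0,v_1$ be distinct places of a global function field $K$.
There is a central simple $K$-algebra $D$ of degree $\ell$ such that the following hold for every algebraic extension $L/K$.
\begin{enumerate}[$(1)$]
\item For a non-trivial valuation $w$ on $L$, the algebra $D$ is non-split over $L_w$ if and only if $w$ lies over $v_0$ or $v_1$ and $L_w/K_w$ has degree prime to $\ell$.
\item If $D$ is non-split over $L$, then such a valuation $w$ exists.
\end{enumerate}
\end{prop}
\begin{proof}
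For every global function field $E$, the local invariants give an exact sequence
\[0\to\Br(E)\to\bigoplus_v\Q/\Z\xrightarrow{\ \sum\ }\Q/\Z\to0.\]
Under a finite extension the invariants are multiplied by the local degrees, and the index of a class equals its order; see \cite[\S\S31--32]{Rei75}.
For these fields, henselisations and completions have the same Brauer groups and give the same local degrees.
Let $D$ be the division algebra with invariant $1/\ell$ at $v_0$, $-1/\ell$ at $v_1$, and $0$ elsewhere.
Then (1) holds.

In (2), for every finite subextension $E$ of $L/K$, the set of places of $E$ at which $D$ has a non-zero invariant is finite and non-empty.
An element of the inverse limit of these sets gives $w$.
\end{proof}

In higher dimension we use the following three theorems.
The first two were conjectured by Kato, who proved them in dimension two \cite{Kat86}.
We state them only for fields $F$ containing a primitive $\ell$-th root of unity.

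\begin{enumerate}[(a)]
\item (Jannsen \cite{Jan16}.) Let $F$ be a regular finitely generated extension of transcendence degree $d$ of a number field $k$.
Then $H^{d+2}(F)\to\prod_vH^{d+2}(F\widehat k_v)$ is injective.
Here $v$ runs through all places of $k$, and $F\widehat k_v$ is the fraction field of the base change of $F$ to the completion $\widehat k_v$.
\item (Kerz--Saito \cite[Theorem 8.1]{KS12}.) Let $p\neq\ell$.
Let $X$ be a regular integral scheme of dimension $m\geq1$ with function field $F$, projective and flat over $\F_p$ or $\Z_p$.
Then every non-zero class in $H^{m+1}(F)$ has a non-zero residue at some point of $X$ of codimension one.
\item (Gabber \cite[Expos\'e X, Theorems 2.1 and 2.4]{ILO14}.) Let $p\neq\ell$, and let $F$ be finitely generated over $\F_p$ or $\Q_p$.
Then some finite extension of $F$ of degree prime to $\ell$ is the function field of a regular integral scheme which is projective and flat over $\F_p$ or $\Z_p$, respectively.
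\end{enumerate}

These results are combined in a similar way in \cite{DP23}.

\begin{lem}\label{L:flags-detect}
Let $p\neq\ell$.
Let $F$ be finitely generated of transcendence degree $m$ over $\F_p$, or of transcendence degree $m-1$ over $\Q_p$, and let $F$ contain a primitive $\ell$-th root of unity.
Every non-zero $\alpha\in H^{m+1}(F)$ stays non-zero over $F_w$ for some valuation $w$ with finite residue field of characteristic $p$.
\end{lem}
\begin{proof}
We use induction on $m$.
If $m=0$, then $F$ is finite and we take the trivial valuation.
Let $m\geq1$.
It suffices to find $w$ on a finite extension of $F$, since we can then restrict it.
By (c) and (b) we may therefore assume that $\partial_v\alpha\neq0$, where $v$ is the valuation of a point of codimension one on a regular projective model of $F$.
Whether this point is horizontal or vertical, $Fv$ is a field of one of the two kinds in the statement, with $m-1$ in place of $m$.
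Now apply the induction hypothesis and Lemma \ref{L:hensel}(3).
\end{proof}

\begin{prop}\label{P:lgp}
Let $K$ be a finitely generated field containing a primitive $\ell$-th root of unity, let $n=\dim K$, and let $\alpha=(c,a_1,\dots,a_n)$ be an admissible symbol over $K$.
Let $L/K$ be $\ell$-small, and assume that $\alpha$ is non-zero over $L$.
Then $\alpha$ is non-zero over $L_w$ for some valuation $w$ on $L$ whose residue field is algebraic over a finite field of characteristic not $\ell$.
\end{prop}
\begin{proof}
By Lemma \ref{L:degrees}(1) we may enlarge $K$ so that $L/K$ has degree prime to $\ell$.
By Lemma \ref{L:degrees}(2) it then suffices to treat the case $L=K$.
In positive characteristic this is Lemma \ref{L:flags-detect}.

In characteristic zero, let $k$ be the algebraic closure of $\Q$ in $K$.
By (a), $\alpha$ is non-zero over $K\widehat k_v$ for some place $v$ of $k$.
In particular $c$ is not an $\ell$-th power in $\widehat k_v$.
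Since $\alpha$ is admissible, $v$ lies over a prime $p\neq\ell$.
Apply Lemma \ref{L:flags-detect} to $K\widehat k_v$, and restrict the resulting valuation to $K$.
\end{proof}

\section{Describing subrings and finite sets}\label{S:technique}

Formulas are first-order formulas in the language of rings, without parameters unless these are displayed.
An extension of a field $L$ of given finite degree can be described by structure constants in $L$.
We may therefore quantify over extensions of bounded degree, and over their elements.

We begin with the construction of subrings.
Let $L$ be a field, and let $\alpha$ be a Brauer class of $L$ or an element of some $H^m(L)$.
Let $f\in L[X]$ be monic of degree $\ell$, and let $b\in L^\times$.
For $y\in L$ put $f_y=f+by^\ell X$.
We define
\begin{align*}
M(\alpha,f,b)&=\{y\in L\mid\alpha\text{ vanishes over }L(\theta)\text{ for every root }\theta\text{ of }f_y\},\\
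\Oo(\alpha,f,b)&=\{x\in L\mid x\cdot M(\alpha,f,b)\subseteq M(\alpha,f,b)\}.
\end{align*}

\begin{lem}\label{L:ring}
Let $\W$ be a non-empty set of valuations on $L$ with the following properties.
\begin{enumerate}[(i)]
\item For all $w\in\W$, the class $\alpha$ is non-zero over $L_w$, and
\[f\in\Oo_w[X],\qquad w(f(0))=0,\qquad w(b)\notin\ell\cdot wL.\]
\item If $y\in L$ satisfies $w(by^\ell)>0$ for all $w\in\W$, then $y\in M(\alpha,f,b)$.
\end{enumerate}
Then $\Oo(\alpha,f,b)$ is a subring of $L$ containing $\bigcap_{w\in\W}\Oo_w$.
For $x\in\Oo(\alpha,f,b)$ and $w\in\W$, the values $w(x^N)$, $N\in\N$, are bounded below in $wL$.
\end{lem}
\begin{proof}
Write $M=M(\alpha,f,b)$, and let $y\in M$ and $w\in\W$.
We have $w(by^\ell)\neq0$ by (i).
Suppose that $w(by^\ell)<0$.
Then $(by^\ell)^{-1}f_y$ lies in $\Oo_w[X]$ and reduces to $X$.
By Hensel's Lemma $f_y$ has a root in $L_w$, so $\alpha$ vanishes over $L_w$, contrary to (i).
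Together with (ii), this shows that
\[M=\{y\in L\mid w(by^\ell)>0\text{ for all }w\in\W\}.\]
Thus $M$ is a module over $\bigcap_{w\in\W}\Oo_w$, and the first claim follows.

For $w\in\W$, the value $w(f(b))$ is $0$ if $w(b)>0$, and is $\ell w(b)$ if $w(b)<0$.
In both cases $y_0=1/f(b)$ satisfies $w(by_0^\ell)>0$, so $y_0\in M$.
If $x\in\Oo(\alpha,f,b)$, then $x^Ny_0\in M$, which gives $\ell w(x^N)>-w(by_0^\ell)$ for all $N$.
\end{proof}

The next definition records all that we shall use about these rings.

\begin{defi}\label{D:separating}
Let $r\geq1$.
A formula $\rho(X,Y_1,\dots,Y_s)$ is \emph{$r$-separating} for $L$ if the following holds.
Whenever $t\in L^r$ and $x\in L$ is not integral over $P[t]$, there is $y\in L^s$ such that $\rho(L,y)$ is a subring of $L$ containing the entries of $t$ but not $x$.
\end{defi}

For the rest of this section, fix an $r$-separating formula $\rho$ for $L$.
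For a tuple $t$ of length at most $r$, possibly empty, let $\Rg t$ be the intersection of those sets $\rho(L,y)$ which are subrings containing the entries of $t$.
An empty intersection is understood to be $L$.
Then $\Rg t$ is a ring, definable uniformly in $t$, and
\begin{equation}\label{E:sandwich}
\Z[t]\subseteq\Rg t\subseteq\{x\in L\mid x\text{ is integral over }P[t]\}.
\end{equation}
All formulas constructed below depend only on $\rho$.

\begin{prop}\label{P:dependence}
Let $t$ be a tuple of length less than $r$.
An element $x\in L^\times$ is algebraic over $P(t)$ if and only if $\Rg t\cap x\Rg{t,x}\neq\{0\}$.
In particular, the set of elements of $L$ which are transcendental over $P$ is definable.
\end{prop}
\begin{proof}
If $x$ is algebraic over $P(t)$, it is a root of a polynomial over $\Z[t]$ with non-zero constant term.
That term lies in $\Z[t]\cap x\Z[t,x]$.
Conversely, let $x$ be transcendental over $P(t)$, and let $0\neq u\in\Rg t$.
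By \eqref{E:sandwich}, $u$ is algebraic over $P(t)$.
The $x$-adic valuation on $P(t,u)(x)$ then shows that $u/x$ is not integral over $P[t,x]$.
Hence $u\notin x\Rg{t,x}$.
\end{proof}

For $t\in L$ transcendental over $P$ and $z,a,b\in L$, consider the set
\[S_t(z,a,b)=\{y\in\Rg t\cap z\Rg{t^{-1}}\mid b\in(a-y)\Rg t\}.\]

\begin{lem}\label{L:finite}
Let $t\in L$ be transcendental over $P$.
\begin{enumerate}[$(1)$]
\item Let $g_1,\dots,g_m\in\Z[t]$ have degree at most $N$, where $m\geq1$.
Put $a=t^{mN+1}$ and $b=\prod_i(a-g_i)$.
Then $S_t(t^N,a,b)=\{g_1,\dots,g_m\}$.
\item For every $b\in L^\times$, the set $S_t(1,t,b)$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a non-archimedean absolute value on an algebraic closure of $P(t)$ which is trivial on $P$ and has $|t|>1$.
By \eqref{E:sandwich}, an element $y\in\Rg t\cap t^N\Rg{t^{-1}}$ is integral over $P[t]$, and all its conjugates $y'$ over $P(t)$ satisfy $|y'|\leq|t|^N$.

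(1) Each $g_i$ lies in $S_t(t^N,a,b)$ by \eqref{E:sandwich}.
Conversely, let $y$ belong to this set.
Then $y\neq a$, because $b\neq0$.
In $\Z[t,y]$ we have $b\equiv\prod_i(y-g_i)$ modulo $a-y$.
Therefore
\[u=\frac{\prod_i(y-g_i)}{a-y}\]
lies in $\Rg t$, and so is integral over $P[t]$.
Every conjugate of $u$ has absolute value at most $|t|^{mN}/|t|^{mN+1}<1$.
The norm of $u$ from $P(t,y)$ to $P(t)$ is thus a polynomial of absolute value less than $1$, so it is zero.
Hence $u=0$, and $y$ is one of the $g_i$.

(2) Let $y\in S_t(1,t,b)$.
The coefficients of its minimal polynomial over $P(t)$ are polynomials of absolute value at most $1$.
So $y$ lies in the algebraic closure $\overline P$ of $P$.
Moreover $b/(t-y)$ is integral over $P[t]$.
It follows that $b$ is algebraic over $P(t)$, and that its norm from $\overline P(t,b)$ to $\overline P(t)$ is a non-zero polynomial divisible by $t-y$.
This polynomial does not depend on $y$, so there are only finitely many possible $y$.
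\end{proof}

\begin{thm}\label{T:technique}
Let $L$ be a field which is not algebraic over its prime field and which admits a $1$-separating formula.
\begin{enumerate}[$(1)$]
\item If $\charac L=0$, then $\Z$ is definable in $L$.
\item If $\charac L=p>0$, then $\F_p[t]$ is definable in $L$, uniformly in the transcendental element $t$.
\end{enumerate}
In both cases $L$ is undecidable.
\end{thm}
\begin{proof}
(1) We claim that $x\in\N$ if and only if there are a transcendental $t$ and some $b\neq0$ such that $S=S_t(1,t,b)$ satisfies
\[0\in S\quad\text{and}\quad\forall y\in S\ (y=x\ \vee\ y+1\in S).\]
If $x\in\N$, then Lemma \ref{L:finite}(1) with $N=0$ lets us take $S=\{0,\dots,x\}$.
If $x\notin\N$, such a set $S$ would contain $\N$, contradicting Lemma \ref{L:finite}(2).
The condition is first-order by Proposition \ref{P:dependence}.
So $\N$ and $\Z$ are definable, and $L$ is undecidable.

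(2) For $z\in L$, call a set $S\subseteq L$ \emph{$z$-closed} if
\[0\in S,\qquad S+1\subseteq S,\qquad tS\cap z\Rg{t^{-1}}\subseteq S.\]
We claim that $x\in\F_p[t]$ if and only if there is $z\in L^\times$ such that every $z$-closed set of the form $S_t(z',a,b)$ contains $x$.

By induction on the degree, every $t^N$-closed set contains all polynomials of degree at most $N$.
This gives one implication.
For the other, let $x\notin\F_p[t]$ and $z\in L^\times$.
Choose a discrete valuation $v$ on $\F_p(t,z)$ with $v(t)<0$.
By \eqref{E:sandwich}, a polynomial $g\in z\Rg{t^{-1}}$ satisfies $v(g)\geq v(z)$.
The degrees of such polynomials are therefore bounded by some $N\in\N$.
The set of all polynomials over $\F_p$ of degree at most $N$ is then $z$-closed and does not contain $x$.
It is finite, so it has the form $S_t(z',a,b)$ by Lemma \ref{L:finite}(1).
This proves the claim.

By Proposition \ref{P:dependence} we can quantify over the transcendental elements $t$.
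Hence the theory of the ring $\F_p[T]$ reduces effectively to the theory of $L$.
The former is undecidable \cite{RRob51}.
\end{proof}

\section{Application to algebraic extensions of function fields}\label{S:appl}

It remains to produce separating formulas.
We start in dimension one.

\begin{thm}\label{T:global}
Let $L$ be a locally $\ell$-small algebraic extension of $\F_p(T)$, where $\ell=p$ is allowed.
Then $\F_p[t]$ is definable in $L$, uniformly in the transcendental element $t$, by a formula depending only on $\ell$.
The field $L$ is undecidable.
\end{thm}
\begin{proof}
Consider the sets $\Oo([D],f,b)$, where $D$ is a central simple $L$-algebra of degree $\ell$.
They are all defined by one formula, whose parameters are $b$, the coefficients of $f$ and the structure constants of $D$.
By Theorem \ref{T:technique} it suffices to show that this formula is $1$-separating.

Let $t,x\in L$ with $x$ not integral over $\F_p[t]$.
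Some place of $\F_p(T,t,x)$ is a pole of $x$ but not of $t$.
It has a prolongation $w_0$ to $L$ at which the local extension is $\ell$-small.
Hence there is a finite extension $K$ of $\F_p(T,t,x)$ inside $L$ such that $L_{w_0}/K_{w_0}$ has degree prime to $\ell$.
Let $v_0$ be the place of $K$ below $w_0$, and let $v_1\neq v_0$ be any place with $v_1(t)\geq0$.
Take $D$ as in Proposition \ref{P:Brauer}.
By weak approximation, choose $b\in K$ which is a uniformiser at $v_0$ and $v_1$.
Likewise choose a monic $f\in K[X]$ of degree $\ell$ which is integral, with irreducible reduction, at both places.

Let $\W$ be the set of non-trivial valuations $w$ on $L$ such that $D$ is non-split over $L_w$.
It contains $w_0$.
We check the hypotheses of Lemma \ref{L:ring}.
Each $w\in\W$ lies over $v_0$ or $v_1$, and its ramification indices in finite subextensions of $L/K$ are prime to $\ell$.
Thus $w(b)\notin\ell\cdot wL$, and (i) holds.

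For (ii), suppose that $w(by^\ell)>0$ for all $w\in\W$, but that $D$ is non-split over $L(\theta)$ for a root $\theta$ of $f_y$.
Proposition \ref{P:Brauer} gives a valuation $u$ on $L(\theta)$, lying over $v_0$ or $v_1$, such that $L(\theta)_u/K_u$ has degree prime to $\ell$.
Its restriction to $L$ lies in $\W$, so $f_y\equiv f$ modulo $\m_u$.
Hence $\theta\in\Oo_u$, and its residue is a root of the reduction of $f$.
This residue has degree $\ell$ over $Ku$, a contradiction.

By Lemma \ref{L:ring}, the set $\Oo([D\otimes_KL],f,b)$ is a ring containing $t$.
It does not contain $x$, since $w_0$ has rank one and $w_0(x)<0$.
\end{proof}

In higher dimension a symbol may be non-zero at infinitely many valuations, and we do not prescribe them.
Instead, we remove the unwanted ones by passing to an extension of bounded degree.

\begin{thm}\label{T:higher}
Let $K$ be a finitely generated field which is not algebraic over its prime field, and let $L/K$ be $\ell$-small for a prime $\ell\neq\charac K$.
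Assume that $\ell=2$ or $\dim K\leq2$.
Then the following hold.
\begin{enumerate}[$(1)$]
\item For every $r$, the set of algebraically dependent $r$-tuples is definable in $L$.
\item If $\charac L=0$, then $\Z$ is definable in $L$.
If $\charac L=p>0$, then $\F_p[t]$ is definable in $L$, uniformly in the transcendental element $t$.
\item The field $L$ is undecidable.
\end{enumerate}
\end{thm}
\begin{proof}
Put $n=\dim K$ and fix $r\geq1$.
Consider the sets $L\cap\Oo(\alpha,f,b)$, where $\Oo(\alpha,f,b)$ is formed in an extension $L'/L$ of degree at most $\ell^{r+3}$ containing a primitive $\ell$-th root of unity, and $\alpha\in H^{n+1}(L')$ is a symbol.
By Lemma \ref{L:firstorder}, these sets are all defined by one formula with parameters in $L$.
By Proposition \ref{P:dependence} and Theorem \ref{T:technique}, it suffices to show that this formula is $r$-separating.

Let $t_1,\dots,t_r,x\in L$ with $x$ not integral over $P[t_1,\dots,t_r]$, and put $L_1=L(\mu_\ell)$.
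By Lemma \ref{L:degrees}(1) we may replace $K$ by a finite extension inside $L_1$ which contains $\mu_\ell$, the $t_i$ and $x$, and such that $L_1/K$ has degree prime to $\ell$.
Lemma \ref{L:flag} gives a valuation $w_0$ on $K$ and an admissible symbol $\alpha=(c,a_1,\dots,a_n)$.
By Lemma \ref{L:degrees}(2) we can prolong $w_0$ to $L_1$ so that $\alpha$ is non-zero over $(L_1)_{w_0}$.

Let $q$ be the cardinality of $Kw_0$, and let $Z=\{t_1,\dots,t_r,c,c^{-1}\}\subseteq K\cap\Oo_{w_0}$.
For $z\in Z$ put
\[e_z=\frac{1+c(z^q-z)}{1+z^q-z}=c\cdot\Big(1+\frac{c^{-1}-1}{1+z^q-z}\Big).\]
The first expression shows that $e_z\in1+\m_{w_0}$, so $e_z$ has an $\ell$-th root in $(L_1)_{w_0}$.
Let $L'$ be obtained from $L_1$ by adjoining one such root for each $z\in Z$.
Then $[L':L]\leq\ell^{r+3}$, and $w_0$ extends to $L'$ with the same henselisation.

Let $\W$ be the set of valuations $w$ on $L'$ such that $\alpha$ is non-zero over $L'_w$ and $L'w$ is algebraic over a finite field of characteristic not $\ell$.
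It contains $w_0$.
We claim that
\begin{equation}\label{E:support}
Z\subseteq\Oo_w\quad\text{for all }w\in\W.
\end{equation}
Suppose that this fails for $w$.
Choose $z\in Z$ with $w(z)<0$, taking $z\in\{c,c^{-1}\}$ if $w(c)\neq0$.
Then
\[w(c^{-1}-1)\geq w(z)>qw(z)=w(1+z^q-z).\]
The second expression for $e_z$ now gives $e_z\in c(1+\m_w)$.
Since $e_z$ is an $\ell$-th power in $L'$, Lemma \ref{L:hensel}(1) shows that $c$ is an $\ell$-th power in $L'_w$.
So $\alpha$ vanishes over $L'_w$, a contradiction.
This proves \eqref{E:support}.

We apply Lemma \ref{L:ring} to $L'$, with $f=X^\ell-c$ and $b=a_1$.
Let $w\in\W$.
By \eqref{E:support} we have $w(c)=0$.
As $(c,a_1)$ is non-zero over $L'_w$, Lemma \ref{L:hensel}(2) gives $w(b)\notin\ell\cdot wL'$.
So (i) holds.

For (ii), suppose that $w(by^\ell)>0$ for all $w\in\W$, but that $\alpha$ is non-zero over $L'(\theta)$ for a root $\theta$ of $f_y$.
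The extension $L'(\theta)/K$ is $\ell$-small by Lemma \ref{L:degrees}(1).
Proposition \ref{P:lgp} therefore gives a valuation $u$ on $L'(\theta)$ such that $\alpha$ is non-zero over $L'(\theta)_u$ and the restriction of $u$ to $L'$ lies in $\W$.
Then $\theta\in\Oo_u$ and
\[\theta^\ell=c-by^\ell\theta\in c(1+\m_u).\]
Thus $c$ is an $\ell$-th power in $L'(\theta)_u$, a contradiction.

By Lemma \ref{L:ring} and \eqref{E:support}, the set $L\cap\Oo(\alpha,f,b)$ is a ring containing $t_1,\dots,t_r$.
The values $w_0(x^N)$ are not bounded below in $w_0K$.
Since $L'/K$ is algebraic, they are not bounded below in $w_0L'$ either.
So this ring does not contain $x$.
\end{proof}

\begin{cor}\label{C:Tarski}
Let $\tau\in\mathbb R$ be transcendental, and let $\Omega_\tau\subseteq\mathbb C$ be the field of numbers constructible by ruler and compass from $0$, $1$ and $\tau$.
Every field $L$ with $\Q(\tau)\subseteq L\subseteq\Omega_\tau$ defines $\Z$ and is undecidable.
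In particular, this holds for $\Omega_\tau$ and for $\Omega_\tau\cap\mathbb R$.
\end{cor}
\begin{proof}
The degree of every finite subextension of $L/\Q(\tau)$ is a power of $2$, and $\dim\Q(\tau)=2$.
Apply Theorem \ref{T:higher} with $\ell=3$.
\end{proof}

\begin{exs}
The following fields are also undecidable.
\begin{enumerate}[(1)]
\item The union of any tower $K_0\subseteq K_1\subseteq\cdots$ with bounded degrees $[K_{i+1}:K_i]$, where $K_0$ is a function field in one variable over a finite field or over a global field.
Here one takes any sufficiently large $\ell$.
\item The fixed field of a Sylow subgroup of the absolute Galois group of $\F_p(T)$ or of $\Q(T)$.
\item Every Galois extension of $\Q(T_1,\dots,T_d)$, $d\geq1$, whose group is a pro-$q$ group for an odd prime $q$.
Here one takes $\ell=2$.
\end{enumerate}
\end{exs}

\begin{rem}\label{R:limit}
The hypothesis that $\ell=2$ or $\dim K\leq2$ enters the proof of Theorem \ref{T:higher} only through Lemma \ref{L:firstorder}.
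For odd $\ell$, we do not know whether the vanishing of symbols of length at least $4$ is a first-order condition in the fields concerned.
A positive answer would remove the hypothesis, and would extend Corollary \ref{C:Tarski} to any finite set of given lengths which are not all algebraic.
\end{rem}

\end{document}
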